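# Hermite expansions of small variance and the zeros of Wronskian Hermite polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosu and Grosu proved that the Wronskian Hermite polynomial $\mathrm{He}_\lambda$ has nonnegative coefficients, given by Kostka numbers, in the Hermite basis of variance $1$. We extend their formula to every variance and show that positivity persists down to variance $22(h-1)/|\lambda|$, where $h$ is the largest hook length of $\lambda$. This is optimal up to the constant. The main step is to prove that all complex zeros of $\mathrm{He}_\lambda$ lie in the rectangle $|\operatorname{Re}z|\le 2\sqrt{\lambda_1-1}$, $|\operatorname{Im}z|\le 2\sqrt{\ell(\lambda)-1}$. Each of these two bounds is optimal up to an additive term that tends to zero.

## 1. Introduction

Let $\lambda$ be a partition of $n\ge1$ with $\ell$ nonzero parts and conjugate $\lambda'$. Put $h=\lambda_1+\ell-1$. Let $\chi^\lambda$ be the corresponding irreducible character of $S_n$, let $f^\lambda$ be its degree, and put $H(\lambda)=n!/f^\lambda$.

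For an integer $q\ge2$ and $t\in\mathbb C$, define monic polynomials by
$$\sum_{m\ge0}Q^{[t]}_m(x)\frac{u^m}{m!}=\exp\Big(xu-\frac{tu^q}{q}\Big),\qquad Q_m=Q_m^{[1]}.$$
Let $Q_\lambda$ be the monic multiple of the Wronskian of the polynomials $Q_{\lambda_i+\ell-i}$, $1\le i\le\ell$. For $q=2$ we write $\mathrm{He}$ in place of $Q$, so $\mathrm{He}^{[t]}_m$ is the Hermite polynomial of variance $t$. Let $x_m$ be the largest zero of $\mathrm{He}_m$.

We use two published facts. By [BDS, Theorems 2 and 7],
$$Q_\lambda(x)=\sum_{j=0}^{\lfloor n/q\rfloor}(-1)^j\,\frac{H(\lambda)\,\chi^\lambda(q^j1^{n-qj})}{q^j\,j!\,(n-qj)!}\,x^{n-qj}.\tag{1}$$
By [BS, Proposition 3.8],
$$\mathrm{He}_{\lambda'}(w)=i^{-n}\,\mathrm{He}_\lambda(iw).\tag{2}$$

### Previous results

The main theorem of Grosu and Grosu [GG] is the expansion
$$\mathrm{He}_\lambda=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{H(\lambda)}{k!\,(n-2k)!}\,K_{\lambda',(2^k1^{n-2k})}\,\mathrm{He}_{n-2k},\tag{3}$$
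where $K$ denotes a Kostka number. For $q\ge3$ they show that $Q_\lambda$ has nonnegative coefficients in the basis $Q_m$, but they find no analogue of the Kostka formula.

Their purpose was to bound the zeros $z$ of $\mathrm{He}_\lambda$. They obtain the following.

- If $z$ is real or purely imaginary, then $|z|\le x_n$.
- If $z$ is real, then $|z|\le x_h$. This builds on [GU].
- If $\ell=2$, then $|z|<2(\sqrt e\,\lambda_2+\sqrt2)\sqrt{\lambda_1+1}$. They remark that the correct bound is likely close to $2\sqrt{\lambda_1}$.
- In general, (1) gives $|z|=O(n^{3/2})$.

I know of no sharper bounds stated for arbitrary partitions. Precise asymptotics are known for special families: two rows [FHV], one growing row [KM], rectangles [Bu, MR], and generalized Okamoto polynomials [BM].

Strong character estimates are also available, notably Teyssier's proof of the Moore–Russell conjecture [Te]. However, even a bound $|\chi^\lambda(2^j1^{n-2j})|/f^\lambda\le(Ch/n)^j$, inserted term by term in (1), gives only $|z|=O(\sqrt{nh})$.

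### New results

An entry $d$ of a standard Young tableau $T$ is a *descent* if $d+1$ lies in a lower row. Put
$$D_i(T)=\{d\in\{1,\dots,q-1\}:\ (i-1)q+d\text{ is a descent of }T\}.$$
Put $\varepsilon(D)=(-1)^j$ if $D=\{1,\dots,j\}$ for some $j\ge0$, and $\varepsilon(D)=0$ otherwise.

**Theorem 1.** *Define $c_k(t)$ by*
$$Q_\lambda=\sum_{k=0}^{\lfloor n/q\rfloor}\frac{H(\lambda)}{q^k\,k!\,(n-qk)!}\;c_k(t)\;Q^{[t]}_{n-qk}.$$

*(a) For all $q\ge2$ and all $t$,*
$$c_k(t)=\sum_{T\in \mathrm{SYT}(\lambda)}\ \prod_{i=1}^k\big(t-\varepsilon(D_i(T))\big).$$

*(b) If $q$ is prime, then $q^{-k}c_k(1)$ is the number of $T\in\mathrm{SYT}(\lambda)$ with $\sum_{d\in D_i(T)}d\equiv1\pmod q$ for $i=1,\dots,k$.*

*(c) Let $q=2$ and $n\ge2$. Every complex zero of every $c_k$ satisfies $|t|<22(h-1)/n$. In particular, all the $c_k(t)$ are strictly positive for real*
$$t\ \ge\ \frac{22(h-1)}{n}.$$

The case $q=2$ of (b) is (3). Parts (a) and (b) follow quickly from known tableau rules. The substantial part is (c).

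Nonnegativity at one variance implies nonnegativity at every larger variance (Section 5). Thus (c) strictly strengthens the positivity in (3) whenever $22(h-1)<n$. For diagrams with $O(\sqrt n)$ rows and columns, the variance drops from $1$ to $O(n^{-1/2})$.

Part (c) rests on the following theorem.

**Theorem 2.** *Let $z$ be a zero of $\mathrm{He}_\lambda$.*

*(a) We have*
$$|\operatorname{Re}z|\le2\sqrt{\lambda_1-1},\qquad|\operatorname{Im}z|\le2\sqrt{\ell-1},$$
*and hence $|z|\le2\sqrt{h-1}$.*

*(b) If $z$ is real, then $|z|\le x_{\lambda_1}$. If $z$ is purely imaginary, then $|z|\le x_\ell$.*

For $\ell=2$, part (a) gives $|z|\le2\sqrt{\lambda_1}$, the bound suggested in [GG]. It also shows that the zeros of a Wronskian of $\ell$ Hermite polynomials lie in a horizontal strip that does not depend on their degrees.

For general $q$, the next bound is proved in [GG, Section 6] only for zeros with $z^q\in\mathbb R$. We remove that restriction.

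**Proposition 3.** *For every $q\ge2$, every complex zero $z$ of $Q_\lambda$ satisfies $|z|\le\xi_n$, where $\xi_n$ is the largest modulus of a zero of $Q_n$.*

Sections 2–4 prove Theorem 2, Section 5 proves Theorem 1, and Section 6 proves Proposition 3. Section 7 treats sharpness.

## 2. Wronskian identities

Put $g_m(w)=i^{-m}\mathrm{He}_m(iw)$. These polynomials have nonnegative coefficients and satisfy
$$g_0=1,\qquad g_m'=mg_{m-1},\qquad g_m''+wg_m'=mg_m.$$
For a finite set $M\subset\mathbb Z_{\ge0}$, let $W_M$ be the monic multiple of the Wronskian of $(g_m)_{m\in M}$, with $W_\emptyset=1$. Its degree is $\sum_{m\in M}m-\binom{|M|}2$. We have
$$W_M(w)=i^{-n}\mathrm{He}_\lambda(iw)\qquad\text{for }M=\{\lambda_i+\ell-i:1\le i\le \ell\}.\tag{4}$$
Since $g_0=1$ and $g_m'=mg_{m-1}$,
$$W_{\{0\}\cup(M+1)}=W_M.\tag{5}$$
Put $v_M=W_M'/W_M$. Since $W_M$ is even or odd,
$$v_M(w)=\frac{\deg W_M}{w}+O(|w|^{-3})\qquad(w\to\infty).\tag{6}$$

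For distinct $a,b\notin M$, write $Ma=M\cup\{a\}$ and $Mab=M\cup\{a,b\}$. Define the rational functions
$$y(M;a)=\frac w2+v_{Ma}-v_M,\qquad \delta(M;a,b)=v_{Mb}-v_{Ma}.$$

The following identities are standard in the theory of Darboux transformations [Cr, VS]. We include the proof.

**Lemma 4.** *With $\delta=\delta(M;a,b)$,*
$$\delta=(b-a)\,\frac{W_M\,W_{Mab}}{W_{Ma}\,W_{Mb}},\tag{7}$$
$$\delta'+\big(y(M;a)+y(M;b)\big)\,\delta=b-a,\tag{8}$$
$$\frac{b-a}{\delta}=w+v_{Mab}-v_M=y(M;a)+y(Ma;b).\tag{9}$$

*Proof.* By Jacobi's Wronskian identity, $W_{Ma}W_{Mb}'-W_{Ma}'W_{Mb}$ is a constant multiple of $W_MW_{Mab}$. Its leading coefficient is $\deg W_{Mb}-\deg W_{Ma}=b-a$. This proves (7). Dividing (8) by $\delta$ and computing $\delta'/\delta$ from (7) shows that (8) implies (9).

We show by induction on $|M|$ that there is a rational function $U_M$ such that
$$y(M;a)'+y(M;a)^2=U_M+a\qquad\text{for all }a\notin M.$$
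Subtracting two such equations gives (8). For $M=\emptyset$, the differential equation of $g_a$ gives $U_\emptyset=w^2/4+1/2$.

Suppose the claim holds for $M$, so that (8) and (9) hold for $M$. Put $y=y(M;a)$ and $F=(b-a)/\delta$. Since $y(M;b)=y+\delta$, equation (8) becomes $F'+F^2-2yF=b-a$. By (9), $y(Ma;b)=F-y$. Therefore
$$y(Ma;b)'+y(Ma;b)^2=(y^2-y'-a)+b,$$
and we may take $U_{Ma}=y^2-y'-a$. ∎

## 3. Sets of consecutive integers

For $m,k\ge0$, put
$$R_{m,k}=W_{\{m,\dots,m+k-1\}},\qquad v_{m,k}=R_{m,k}'/R_{m,k},$$
$$A_{m,k}=v_{m+1,k}-v_{m,k},\qquad B_{m,k}=v_{m,k+1}-v_{m,k}.$$
Then $R_{0,k}=R_{m,0}=1$, so $A_{m,0}=B_{0,k}=0$.

We need three identities, which are forms of the bilinear relations for generalized Hermite polynomials (compare [NY]):
$$A_{m,k}=\frac{k}{w+B_{m,k}+B_{m,k-1}-A_{m,k-1}}\qquad(k\ge1),\tag{10}$$
$$B_{m,k}=\frac{m}{w+B_{m-1,k}-A_{m-1,k}-A_{m,k}}=m\,\frac{R_{m+1,k}\,R_{m-1,k+1}}{R_{m,k}\,R_{m,k+1}}\qquad(m\ge1),\tag{11}$$
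$$\frac{R_{m,k}\,R_{m+1,k+1}}{R_{m+1,k}\,R_{m,k+1}}=w+B_{m,k}-A_{m,k}.\tag{12}$$
They follow from (5), (7) and (9) with these choices:

| Identity | $M$ | $a,\ b$ | $W_M$ | $W_{Ma}$ | $W_{Mb}$ | $W_{Mab}$ |
|---|---|---|---|---|---|---|
| (10) | $\{m+1,\dots,m+k-1\}$ | $m,\ m+k$ | $R_{m+1,k-1}$ | $R_{m,k}$ | $R_{m+1,k}$ | $R_{m,k+1}$ |
| (11) | $\{m+1,\dots,m+k\}$ | $0,\ m$ | $R_{m+1,k}$ | $R_{m,k}$ | $R_{m,k+1}$ | $R_{m-1,k+1}$ |
| (12) | $\{m+1,\dots,m+k\}$ | $0,\ m+k+1$ | $R_{m+1,k}$ | $R_{m,k}$ | $R_{m+1,k+1}$ | $R_{m,k+1}$ |

For $r\ge2$, let
$$\Pi_r=\{w\in\mathbb C:\operatorname{Re}w\ge2\sqrt{r-1}\}.$$

**Lemma 5.** *For $r\ge2$ and $L\ge0$, the polynomial $R_{L,r}$ has no zero in $\Pi_r$.*

*Proof.* We may assume $L\ge1$. Put $\kappa=\sqrt{r-1}$. Let $G$ be the set of $w\in\Pi_r$ at which every $B_{m,k}$ with $1\le m\le L$ and $0\le k\le r-1$ is finite and has positive real part. The set $G$ is open in $\Pi_r$. By (6), $B_{m,k}\sim m/w$, so $G$ contains all large real numbers. We show that $G$ is closed.

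At any point of $G$ we claim that
$$|A_{m,k}|\le\frac{\kappa k}{k+1}\qquad(0\le m\le L,\ \ 0\le k\le r-1).$$
This is clear for $k=0$. If it holds for $k-1$, the denominator in (10) has real part at least $2\kappa-\kappa(k-1)/k=\kappa(k+1)/k$. Since $k\le\kappa^2$, we get
$$|A_{m,k}|\le \frac{k^2}{\kappa(k+1)}\le\frac{\kappa k}{k+1},$$
which proves the claim.

In particular $|A_{m,k}|\le\kappa(1-1/r)$ on $G$. So for $1\le m\le L$ and $0\le k\le r-1$,
$$\operatorname{Re}\,(w+B_{m-1,k}-A_{m-1,k}-A_{m,k})\ge2\kappa/r\qquad\text{on }G.\tag{13}$$
By (11), $|B_{m,k}|\le Lr/(2\kappa)$ on $G$.

Thus all these rational functions $A_{m,k}$ and $B_{m,k}$ are bounded on $G$, and none has a pole at a limit point $w_0$ of $G$. The expression in (13) is therefore finite at $w_0$, with real part at least $2\kappa/r$. By (11), $w_0\in G$.

Since $\Pi_r$ is connected, $G=\Pi_r$. Hence $v_{L,r}=\sum_{k=0}^{r-1}B_{L,k}$ has no pole in $\Pi_r$. ∎

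**Lemma 6.** *If $r\ge1$ and $w>x_r$ is real, then $R_{m,k}(w)>0$ for all $m\ge0$ and $0\le k\le r$.*

*Proof.* All functions are evaluated at $w$. By interlacing, $\mathrm{He}_k>0$ for $k\le r$. For $0\le k\le r-1$ put $d_k=\mathrm{He}_k'/\mathrm{He}_k$. The Hermite recurrence gives
$$d_0=0,\qquad w-d_k=\frac{\mathrm{He}_{k+1}}{\mathrm{He}_k}>0,\qquad d_k=\frac{k}{w-d_{k-1}}\quad(k\ge1).$$

We use induction on the first index and then on the second, starting from $R_{0,k}=R_{m,0}=1$. Suppose the lemma holds whenever the first index is at most $m$. Suppose also that $R_{m+1,j}>0$ for $j\le k$, where $k\le r-1$.

For $j\le k$, the numbers $A_{m,j}$ and $B_{m,j}$ are finite. Moreover $B_{m,j}\ge0$: it is zero if $m=0$, and otherwise we use the product formula in (11). Induction on $j$ in (10) now gives $A_{m,j}\le d_j$ for $j\le k$. So the right side of (12) is at least $w-d_k>0$, and $R_{m+1,k+1}>0$. ∎

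## 4. Proof of Theorem 2

We reduce arbitrary sets to sets of consecutive integers. The reduction is modelled on Fekete's criterion for total positivity [FP], with positivity replaced by the condition $\operatorname{Re}\delta>0$. We use (8) at a first point where this condition fails, as in the theory of differential subordinations [MM].

Fix $r\ge2$ and $L\ge r-1$. Call a triple $(M;a,b)$ *admissible* if
$$a<b,\qquad a,b\notin M,\qquad Mab\subset\{0,\dots,L\},\qquad|M|\le r-2.$$

**Lemma 7.** *Let $w\in\Pi_r$. Suppose that $W_S(w)\ne0$ whenever $|S|\le r-1$, and that $\operatorname{Re}\delta(M;a,b)(w)\ge0$ for every admissible triple.*

*Let $a\notin M$, $Ma\subset\{0,\dots,L\}$ and $|M|\le r-2$. If exactly $p$ elements of $M$ exceed $a$, then*
$$\operatorname{Re}y(M;a)(w)\ge\sqrt{r-1-p}\ \ge 1.$$

*Proof.* All functions are evaluated at $w$. Encode a set by its indicator word in the letters $0,1$, with positions numbered from $0$. Write $v[\mathbf u]$ for $v_S$ when the word $\mathbf u$ encodes $S$. We use two rules.

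- By (5), $v[1\mathbf u]=v[\mathbf u]=v[\mathbf u0]$.
- Replacing $10$ by $01$ in positions $c,c+1$ adds $\delta(M';c,c+1)$ to $v$, where $M'$ is the set of positions of the other ones.

Encode $M$ and $Ma$ by the words $\mathbf u0\mathbf u'$ and $\mathbf u1\mathbf u'$ of length $L+1$. The word $\mathbf u'$ contains $p$ ones. By the first rule,
$$y(M;a)=\frac w2+\big(v[\mathbf u1\mathbf u']-v[1\mathbf u\mathbf u']\big)-\big(v[\mathbf u0\mathbf u']-v[\mathbf u\mathbf u'0]\big).\tag{14}$$

To pass from $1\mathbf u\mathbf u'$ to $\mathbf u1\mathbf u'$, move the initial $1$ to the right one place at a time. Each step either leaves the word unchanged or replaces $10$ by $01$. In the latter case $|M'|=|M|\le r-2$, so the triple is admissible. Hence the first bracket in (14) has nonnegative real part.

To pass from $\mathbf u\mathbf u'0$ to $\mathbf u0\mathbf u'$, move the final $0$ to the left. It passes $p$ ones, so the second bracket equals
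$$\sum_{j=0}^{p-1}\delta_j,\qquad\delta_j=\delta(M_j;a_j,a_j+1),$$
where $|M_j|=|M|-1$ and exactly $j$ elements of $M_j$ exceed $a_j+1$. By (9),
$$1/\delta_j=y(M_j;a_j)+y(M_j\cup\{a_j\};a_j+1).$$

We now use strong induction on $p$; for $p=0$ the sum is empty. Both terms on the right satisfy the hypotheses of the lemma, with $j<p$ in place of $p$. Hence $\operatorname{Re}(1/\delta_j)\ge2\sqrt{r-1-j}$, and
$$|\delta_j|\le\frac1{2\sqrt{r-1-j}}\le\sqrt{r-1-j}-\sqrt{r-2-j}.$$
So the second bracket in (14) has modulus at most $\sqrt{r-1}-\sqrt{r-1-p}$. Since $\operatorname{Re}(w/2)\ge\sqrt{r-1}$, the lemma follows. ∎

**Proposition 8.** *If $r\ge2$ and $|S|\le r$, then $W_S$ has no zero in $\Pi_r$.*

*Proof.* We use induction on $r$. For $|S|\le r-1$, the polynomial $W_S$ has no zero in $\Pi_r$. When $r=2$ this holds because the zeros of each $g_m$ are purely imaginary. When $r>2$ it follows from the induction hypothesis, since $\Pi_r\subset\Pi_{r-1}$.

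Fix $L\ge r-1$. For every admissible triple, $\delta(M;a,b)$ is then holomorphic in a neighbourhood of $\Pi_r$. Let
$$E=\{w\in\Pi_r:\ \operatorname{Re}\delta(M;a,b)(w)\le0\text{ for some admissible triple}\}.$$
It suffices to prove that $E$ is empty. Indeed, (7) then shows that $W_S$ has no zero in $\Pi_r$ for every $r$-element set $S\subset\{0,\dots,L\}$, and $L$ is arbitrary.

There are finitely many admissible triples, so $E$ is closed. By (6),
$$\operatorname{Re}\delta(M;a,b)(w)=(b-a)\frac{\operatorname{Re}w}{|w|^2}+O(|w|^{-3}).$$
Since $\operatorname{Re}w\ge2$ on $\Pi_r$, the set $E$ is also bounded.

Suppose that $E\neq\emptyset$, and choose $w_0\in E$ with the largest real part. By continuity, every admissible $\delta$ has nonnegative real part on the whole line $\operatorname{Re}w=\operatorname{Re}w_0$. In particular, Lemma 7 applies at $w_0$.

*Claim. If $(M;a,b)$ is admissible and $\operatorname{Re}\delta(M;a,b)(w_0)=0$, then $W_{Mab}(w_0)=0$.*

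Write $\delta=\delta(M;a,b)$. The real function $\tau\mapsto\operatorname{Re}\delta(w_0+i\tau)$ has a minimum at $\tau=0$, so $\operatorname{Im}\delta'(w_0)=0$. Taking imaginary parts in (8) at $w_0$ gives
$$\operatorname{Re}\big(y(M;a)+y(M;b)\big)(w_0)\cdot\operatorname{Im}\delta(w_0)=0.$$
The first factor is at least $2$ by Lemma 7. Thus $\delta(w_0)=0$, and (7) proves the claim.

Since $w_0\in E$, the claim provides a set $S\subset\{0,\dots,L\}$ with $|S|\le r$ and $W_S(w_0)=0$. Every such set has exactly $r$ elements. Choose one for which $\max S-\min S$ is smallest.

By Lemma 5, $S$ does not consist of consecutive integers. Put $a=\min S$, $c=\max S$ and $M=S\setminus\{a,c\}$, and choose $b\notin S$ with $a<b<c$. By (7), at $w_0$ we have
$$0=\delta(M;a,c)=\delta(M;a,b)+\delta(M;b,c).$$
Both summands have nonnegative real part, so both have real part zero. By the claim, $W_{Mab}(w_0)=0$. But $Mab$ has minimum $a$ and maximum less than $c$. This contradicts the choice of $S$. ∎

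*Proof of Theorem 2(a).* If $\ell=1$, all zeros are real. If $\ell\ge2$, then (4) and Proposition 8 give $\operatorname{Im}z<2\sqrt{\ell-1}$ for every zero $z$. The zeros are symmetric under $z\mapsto-z$, so the bound holds for $|\operatorname{Im}z|$. Applying this to $\lambda'$ and using (2) gives the bound on $|\operatorname{Re}z|$. Finally, $|z|^2\le4(\lambda_1-1)+4(\ell-1)=4(h-1)$. ∎

*Proof of Theorem 2(b).* Let $w>x_\ell$. We show that $W_S(w)>0$ whenever $|S|\le\ell$, by induction on $|S|$ and then on $\max S-\min S$. Lemma 6 covers the empty set and sets of consecutive integers.

For any other $S$, choose $M$ and $a<b<c$ as in the last paragraph of the proof of Proposition 8. By (7), the identity $\delta(M;a,c)=\delta(M;a,b)+\delta(M;b,c)$ reads
$$(c-a)\,W_S\,W_{Mb}=(b-a)\,W_{Mab}\,W_{Mc}+(c-b)\,W_{Mbc}\,W_{Ma}.$$
By induction, every factor other than $W_S$ is positive at $w$. Hence $W_S(w)>0$.

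By (4) and symmetry, purely imaginary zeros of $\mathrm{He}_\lambda$ satisfy $|z|\le x_\ell$. The statement for real zeros follows from (2). ∎

## 5. Proof of Theorem 1

We have $Q_m^{[t]}=\exp(-t\partial_x^q/q)\,x^m$. So the coefficients of $Q_\lambda$ in the basis $Q_m^{[t]}$ are the coefficients of $\exp(t\partial_x^q/q)\,Q_\lambda$ in the basis $x^m$. Applying this operator to (1) gives
$$c_k(t)=\sum_{j=0}^k(-1)^j\binom kj\chi^\lambda(q^j1^{n-qj})\,t^{k-j}.\tag{15}$$
Thus $c_k$ is a real polynomial of degree $k$ with leading coefficient $f^\lambda$, and
$$c_k'=k\,c_{k-1}.\tag{16}$$
In particular $c_k(t+s)=\sum_j\binom kj c_j(t)s^{k-j}$. So nonnegativity of all the $c_k$ at one real value of $t$ implies it at every larger value.

### Parts (a) and (b)

We use the standard notation for symmetric functions [St, Chapter 7]. As in [GG], the Frobenius formula and the binomial theorem turn (15) into
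$$c_k(t)=\big\langle s_\lambda,\ (tp_1^q-p_q)^k\,p_1^{n-qk}\big\rangle.\tag{17}$$

For a function $\phi$ on the subsets of $\{1,\dots,q-1\}$, put
$$\Phi_\phi=\sum_{\rho\vdash q}\ \sum_{U\in\mathrm{SYT}(\rho)}\phi(\operatorname{Des}U)\,s_\rho .$$
Gessel's expansion [St, Theorem 7.19.7] states that $s_{\nu/\mu}=\sum_{U\in\mathrm{SYT}(\nu/\mu)}F_{\operatorname{Des}U}$, where the fundamental quasisymmetric functions $F_D$ are linearly independent.

In degree $q$, the linear functional $F_D\mapsto\phi(D)$ agrees with $\langle\,\cdot\,,\Phi_\phi\rangle$ on Schur functions, hence on all symmetric functions. Therefore, for $|\nu/\mu|=q$,
$$\langle s_{\nu/\mu},\Phi_\phi\rangle=\sum_{U\in\mathrm{SYT}(\nu/\mu)}\phi(\operatorname{Des}U).$$
Cut a standard tableau into $k$ blocks of $q$ consecutive entries, followed by $n-qk$ single entries. Repeated use of $s_\mu\Phi=\sum_\nu\langle s_{\nu/\mu},\Phi\rangle s_\nu$ gives
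$$\big\langle s_\lambda,\ \Phi_\phi^{\,k}\,p_1^{n-qk}\big\rangle=\sum_{T\in\mathrm{SYT}(\lambda)}\ \prod_{i=1}^k\phi(D_i(T)).\tag{18}$$

For $\phi=1$ we have $\Phi_\phi=p_1^q$. There is exactly one standard tableau of straight shape and size $q$ with descent set $\{1,\dots,j\}$, and its shape is $(q-j,1^j)$. By the Murnaghan–Nakayama rule,
$$\Phi_\varepsilon=\sum_{j=0}^{q-1}(-1)^js_{(q-j,1^j)}=p_q.$$
(The weights $\varepsilon$ are those of Roichman's character formula [Ro].) Taking $\phi=t-\varepsilon$ in (18) and comparing with (17) proves (a).

Now let $\phi$ be the indicator of the condition $\sum_{d\in D}d\equiv1\pmod q$. The theorem of Kraśkiewicz and Weyman ([KW]; see also [St, Exercise 7.88]) states that
$$\Phi_\phi=\frac1q\sum_{d\mid q}\mu(d)\,p_d^{\,q/d},$$
where $\mu$ is the Möbius function. For prime $q$ this equals $(p_1^q-p_q)/q$. So (17) and (18) prove (b).

For $q=2$, the tableaux counted in (b) are those with descents at $1,3,\dots,2k-1$. Their transposes are exactly the standardizations of the semistandard tableaux of shape $\lambda'$ and type $(2^k1^{n-2k})$. This recovers (3).

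### Part (c)

Let $(a)_j=a(a+1)\cdots(a+j-1)$.

**Lemma 9.** *For integers $N,j\ge1$ we have $\big|(\tfrac12-N)_j\big|\ge(N/4)^j$.*

*Proof.* The function $\log|x|$ is concave between consecutive integers. So its value at the midpoint of such an interval is at least its integral over the interval. Write $j=N(1+\theta)$ with $\theta>-1$. Then
$$\frac1j\log\big|(\tfrac12-N)_j\big|\ \ge\ \frac1j\int_{N-j}^N\log|x|\,dx=\log N-1+\frac{\theta\log|\theta|}{1+\theta},$$
where $0\log0=0$. The last term is nonnegative unless $0<\theta<1$, and in that range it is at least $-1/e$. Since $e^{1+1/e}<4$, the lemma follows. ∎

Let $q=2$, and put
$$m=\lfloor n/2\rfloor,\qquad N=\lceil n/2\rceil,\qquad\gamma=\tfrac12-N.$$
By (16) and the Gauss–Lucas theorem, it suffices to prove that $c_m(t)\ne0$ whenever $|t|\ge22(h-1)/n$. Positivity for real $t\ge22(h-1)/n$ then follows, because the leading coefficients are positive. Fix such a $t\in\mathbb C$.

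By Theorem 2(a),
$$\mathrm{He}_\lambda(x)=x^{n-2m}\prod_{i=1}^m(x^2-\zeta_i),\qquad|\zeta_i|\le4(h-1).$$
Since $\{n/2,(n-1)/2\}=\{m,-\gamma\}$, we have $n!/(n-2j)!=4^j(-m)_j(\gamma)_j$. Comparison with (1) gives
$$e_j(\zeta_1,\dots,\zeta_m)=(-2)^j\binom mj(\gamma)_j\,\frac{\chi^\lambda(2^j1^{n-2j})}{f^\lambda}.$$
Hence, by (15),
$$\frac{c_m(t)}{f^\lambda\,t^m}=\sum_{j=0}^m\frac{e_j(\zeta_1,\dots,\zeta_m)}{(\gamma)_j\,(2t)^j}.\tag{19}$$

We apply the Grace–Walsh–Szegő theorem [RS, Section 3.4]. It states that if $P$ is a symmetric polynomial of degree at most one in each variable, and $\zeta_1,\dots,\zeta_m$ lie in a closed disc, then $P(\zeta_1,\dots,\zeta_m)=P(\zeta,\dots,\zeta)$ for some $\zeta$ in that disc.

So there is $\zeta$ with $|\zeta|\le4(h-1)$ such that, with $u=\zeta/(2t)$, the right side of (19) equals
$$\sum_{j=0}^m\binom mj\frac{u^j}{(\gamma)_j}={}_1F_1(-m;\gamma;-u)=e^{-u}\sum_{j\ge0}\frac{(\gamma+m)_j}{(\gamma)_j}\,\frac{u^j}{j!}.\tag{20}$$
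The last equality is Kummer's transformation ${}_1F_1(a;c;z)=e^z\,{}_1F_1(c-a;c;-z)$. It applies because $\gamma$ is not an integer.

Now $\gamma+m=\pm\frac12$, so $|(\gamma+m)_j|\le(\frac12)_j$. Also $|u|\le n/11\le2N/11$. By Lemma 9,
$$\Bigg|\sum_{j\ge1}\frac{(\gamma+m)_j}{(\gamma)_j}\frac{u^j}{j!}\Bigg|\le\sum_{j\ge1}\frac{(\frac12)_j}{j!}\Big(\frac8{11}\Big)^j=\sqrt{\frac{11}3}-1<1.$$
The last series in (20) has constant term $1$, so it is nonzero. Therefore $c_m(t)\neq0$. ∎

## 6. Proof of Proposition 3

We adapt the ratio argument of Heilmann and Lieb [HL] to operators. Fix $x\in\mathbb C$ with $\rho=|x|>\xi_n$. Since $Q_m'=mQ_{m-1}$, the Gauss–Lucas theorem gives $Q_m(\rho)>0$ for $0\le m\le n$. The generating function gives
$$Q_m(\rho)=\rho\, Q_{m-1}(\rho)-\frac{(m-1)!}{(m-q)!}\,Q_{m-q}(\rho),\tag{21}$$
where the last term is omitted if $m<q$.

Let $S_n$ act unitarily in the representation with character $\chi^\lambda$. For $S\subset\{1,\dots,n\}$, define the operator
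$$Z_S=\sum_\pi(-1)^{c(\pi)}x^{|S|-qc(\pi)}\,\pi.$$
Here $\pi$ runs over the permutations of $S$ whose cycles all have length $1$ or $q$, and $c(\pi)$ is the number of $q$-cycles. By Schur's lemma and (1), $Z_{\{1,\dots,n\}}$ is the scalar $Q_\lambda(x)$.

We have $Z_\emptyset=I$. We prove by induction on $m=|S|\ge1$ that $Z_S$ is invertible and that
$$\big\|Z_{S\setminus\{j\}}Z_S^{-1}\big\|\le Q_{m-1}(\rho)/Q_m(\rho)\qquad(j\in S).$$
Separating the cycle containing $j$ gives
$$Z_SZ_{S\setminus\{j\}}^{-1}=xI-V,\qquad V=\sum_\sigma\sigma\,Z_{S\setminus\operatorname{supp}\sigma}\,Z_{S\setminus\{j\}}^{-1},$$
where $\sigma$ runs over the $q$-cycles in $S$ that contain $j$.

If $m<q$, then $V=0$. Otherwise there are $(m-1)!/(m-q)!$ summands. Remove the other $q-1$ points of $\sigma$ one at a time and apply the induction hypothesis at each step. This bounds the norm of each summand by $Q_{m-q}(\rho)/Q_{m-1}(\rho)$.

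In both cases (21) gives $\|V\|\le\rho-Q_m(\rho)/Q_{m-1}(\rho)$. Hence $xI-V$ is invertible, and its inverse has norm at most $Q_{m-1}(\rho)/Q_m(\rho)$. This completes the induction, so $Q_\lambda(x)\ne0$. ∎

## 7. Sharpness

**Theorem 1(c).** For the rectangle $\lambda=(m^r)$, the content formula gives $\chi^\lambda(2\,1^{n-2})/f^\lambda=(m-r)/(n-1)$. By (15), $c_1(t)<0$ for $t<(m-r)/(n-1)$. When $m\ge2r$, this threshold exceeds $(h-1)/(3n)$. So the bound has the right order for all these rectangles, from single rows to shapes with $h\asymp\sqrt n$.

**Theorem 2(b).** Equality holds for a single row and for a single column, respectively.

**Theorem 2(a).** Let $m\ge3$ and $r\ge1$. Apply (7) and (9) with $M=\{1,\dots,m-1\}$, $a=0$ and $b=m+r-1$. By (2), (4) and (5),
$$W_M=\mathrm{He}_{m-1},\qquad W_{Ma}=1,\qquad W_{Mb}=\mathrm{He}_{(m,1^{r-1})},\qquad W_{Mab}=g_{r-1}.$$
It follows that
$$\mathrm{He}_{(m,1^{r-1})}=g_{r-1}\,\mathrm{He}_m+g_{r-1}'\,\mathrm{He}_{m-1}.$$
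At $x_{m-1}>0$ the right side equals $g_{r-1}(x_{m-1})\,\mathrm{He}_m(x_{m-1})$, which is negative. So this monic polynomial has a real zero larger than $x_{m-1}$.

By [Sz, Section 6.32], $x_{m-1}=2\sqrt{m-1}-O(m^{-1/6})$. Hence, for every prescribed pair $(\lambda_1,\ell)$, the bound on $|\operatorname{Re}z|$ is optimal up to an additive $O(\lambda_1^{-1/6})$, uniformly in $\ell$. By (2), the bound on $|\operatorname{Im}z|$ is optimal up to an additive $O(\ell^{-1/6})$.

I do not know whether all complex zeros satisfy the slightly stronger bounds $|\operatorname{Re}z|\le x_{\lambda_1}$ and $|\operatorname{Im}z|\le x_\ell$. The constant $22$ in Theorem 1(c) has not been optimized.
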